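\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Quat}{\mathbb H}
\newcommand{\dm}{\,d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Yudin--Lyubich bound]
{A short proof of the Yudin--Lyubich lower bound
for projective cubature formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lyubich's lower bound \cite{lyubich} for the number of nodes of a
  projective cubature formula over $\R$, $\C$ or $\Quat$ is derived from
  spherical coordinates, an orthogonal expansion in $L_2$, and
  integration by parts on an interval. No addition formula, convolution
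  or pointwise convergence theorem is needed. The proof does not use
  two-point homogeneity, so it also applies to tight fusion frames of
  higher order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The classical lower bounds for the size of a spherical or projective
design \cite{bannaihoggar,dgs} come from linear programming with
polynomial test functions. By means of a non-polynomial test function,
Yudin \cite{yudin} showed that the size of a spherical design is at least
the reciprocal of the measure of a certain cap. Lyubich
\cite[Theorem 4.1]{lyubich} carried this over to cubature formulas with
arbitrary positive weights on the real, complex and quaternionic
projective spaces.

The test function is the convolution $g*h$ of a truncated Jacobi
polynomial $g$ and the indicator $h$ of the cap. Most of the proof in
\cite{lyubich} serves to make this function admissible. It relies on the
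harmonic decomposition and the addition formula over each of the three
fields. The convolution is defined through two-point homogeneity, and is
then shown to be continuous and expanded in a Jacobi series. Pointwise
convergence of the series of a test function is deduced from theorems on
Ces\`aro and Abel summability and on the maxima of Jacobi polynomials.

Another approach is to place a bump at every node and estimate the sum
in $L_2$. It was developed for the Hamming cube in \cite{ft,ns} and for
symmetric spaces by Eidelstein and Samorodnitsky \cite{es}; see also
Steinerberger \cite{stein}. In \cite{es} the bump is a Dirichlet
eigenfunction and the estimate is Rayleigh's inequality. This loses a
factor against the bound of \cite{lyubich}, see Remark \ref{rem:es}.
Among recent works, Cheng and Yu \cite{chengyu} derive the weighted bound
on $S^2$ from Yudin's kernel, and Salmon \cite{salmon} goes beyond
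Yudin's bound on spheres of large dimension, both by linear programming.

Here we prove Lyubich's theorem in full with none of the tools listed
above. We keep the functions $g$ and $h$ of \cite{yudin,lyubich} but do
not convolve them. Each is summed over the nodes, in the manner of
\cite{es}, and the inner product of the two sums is estimated from both
sides. The simplification comes from the fact that \emph{summation over
the nodes preserves the orthogonality of the Jacobi polynomials}, which
is seen by counting degrees. After that, convergence in $L_2$ is enough.

Let us fix the notation. Throughout, $\K$ is $\R$, $\C$ or $\Quat$,
$\delta=\dim_\R\K$, $m\geq2$, $N=\delta m$, and $p=2l$ is a positive even
integer. The right vector space $\K^m\equiv\R^N$ has the inner product
$(x,u)=\sum\bar x_ju_j$. Its unit sphere $S$ carries the uniform
probability measure $\sigma$. Let $\Phi_\K(m,p)$ consist of the
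restrictions to $S$ of those homogeneous polynomials of degree $p$ on
$\R^N$ which are invariant under $x\mapsto x\gamma$ for all
$\gamma\in\K$, $|\gamma|=1$. Nodes $x_1,\dots,x_n\in S$ and weights
$\rho_1,\dots,\rho_n>0$ form a \emph{projective cubature formula of index
$p$} if
\begin{equation}
  \label{eq:cub}
  \sum_{i=1}^n\rho_i\phi(x_i)=\int\phi\dm\sigma,\quad
  \phi\in\Phi_\K(m,p).
\end{equation}
The choice $\phi(x)=|x|^p$ gives $\sum\rho_i=1$.

Let $d\mu=\omega(t)\dm t$ be the probability measure on $[-1,1]$ with
\begin{equation}
  \label{eq:weight}
  \omega(t)=\mathrm{const}\cdot(1-t)^\alpha(1+t)^\beta,\quad
  \alpha=\frac{N-\delta-2}{2},\quad \beta=\frac{\delta-2}{2}.
\end{equation}
We write $P_k$ for the Jacobi polynomial $P_k^{(\alpha,\beta)}$, scaled to
have norm $1$ in the real space $L_2(\mu)$ and positive leading
coefficient. Thus $P_0=1$, and the $P_k$ form an orthonormal basis of
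$L_2(\mu)$. The coefficients in this basis are
$c_k[f]=\int fP_k\dm\mu$. We use two more textbook facts. The first is
the differential equation \cite[Section 4.2]{szego}
\begin{equation}
  \label{eq:ode}
  \bigl((1-t^2)\omega P_k'\bigr)'=-\lambda_k\omega P_k,\quad
  \lambda_k=k(k+\alpha+\beta+1),
\end{equation}
where $0=\lambda_0<\lambda_1<\cdots$. The second is that $P_{k+1}'$ is a
positive multiple of $P_k^{(\alpha+1,\beta+1)}$, all of whose roots lie
in $(-1,1)$ \cite[(4.21.7) and Theorem 3.3.1]{szego}.

\section{Basic theory}
\label{sec:basic}

For $x,u\in S$ we put $xu=2|(x,u)|^2-1$, so that $xu=ux$. The inner
product in $L_2(\sigma)$ is denoted by $\langle\cdot,\cdot\rangle$. The
following lemma is classical, cf.\ \cite{bm}.

\begin{lemma}
  \label{lem:sphere}
  Let $x\in S$.
  \begin{enumerate}
  \item[(a)] $\int f(xu)\dm\sigma(u)=\int f\dm\mu$ for all
    $f\in L_1(\mu)$.
  \item[(b)] The function $u\mapsto P_k(xu)$ is orthogonal in
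    $L_2(\sigma)$ to every polynomial on $\R^N$ of degree less than $2k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The orthogonal projection of $u$ onto the $\delta$-dimensional real
  subspace $E=x\K$ is the vector $x(x,u)$, of length $|(x,u)|$. Write
  $u=v\cos\theta+w\sin\theta$, where $0\leq\theta\leq\pi/2$ and $v\in E$,
  $w\in E^\perp$ are unit vectors. Then $t=xu=\cos2\theta$, and
  \[
    d\sigma=\mathrm{const}\cdot\cos^{\delta-1}\theta\,
    \sin^{N-\delta-1}\theta\dm\theta\dm v\dm w=d\mu(t)\dm v\dm w,
  \]
  where $dv$ and $dw$ are the uniform probability measures on the unit
  spheres of $E$ and $E^\perp$. This proves (a).

  In coordinates adapted to $E\oplus E^\perp$, a monomial in $u$ has the
  form $A(v)B(w)\cos^a\theta\sin^b\theta$, where $A$ and $B$ are
  monomials of degrees $a$ and $b$. Its integral over $v$ and $w$ is zero
  if $a$ or $b$ is odd. Otherwise it is a multiple of the polynomial
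  $(1+t)^{a/2}(1-t)^{b/2}$, which is orthogonal to $P_k$ when $a+b<2k$.
  This proves (b).
\end{proof}

Given a cubature formula \eqref{eq:cub}, we define
\[
  (Tf)(u)=\sum_{i=1}^n\rho_if(x_iu),\quad u\in S.
\]

\begin{cor}
  \label{cor:parseval}
  For all $g,h\in L_2(\mu)$,
  \begin{equation}
    \label{eq:parseval}
    \langle Tg,Th\rangle=c_0[g]c_0[h]+
    \sum_{k>l}c_k[g]c_k[h]\,\|TP_k\|^2 .
  \end{equation}
\end{cor}

\begin{proof}
  By (a), each map $f\mapsto f(x_i\,\cdot)$ is an isometry
  $L_2(\mu)\to L_2(\sigma)$. Hence $T$ is bounded, and
  $Tf=\sum c_k[f]\,TP_k$ in $L_2(\sigma)$. By (b), the functions $TP_k$
  are pairwise orthogonal, because $TP_j$ is a polynomial of degree at
  most $2j$. Since $TP_0=1$, we only have to check that
  \begin{equation}
    \label{eq:vanish}
    TP_k=0,\quad 1\leq k\leq l.
  \end{equation}
  Fix $u\in S$. For $0\leq j\leq l$ the function $x\mapsto(xu)^j$ is the
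  restriction of $(2|(x,u)|^2-|x|^2)^j|x|^{p-2j}$, so it belongs to
  $\Phi_\K(m,p)$. Therefore \eqref{eq:cub} and (a) give
  $(TP_k)(u)=\int P_k(xu)\dm\sigma(x)=\int P_k\dm\mu=0$ for
  $1\leq k\leq l$.
\end{proof}

\section{The functions $g$ and $h$}
\label{sec:gh}

Let $r=l+1$, and let $\xi$ be the largest root of $P_r'$, that is, of
$P_l^{(\alpha+1,\beta+1)}$. Following \cite{yudin,lyubich}, we take
\begin{equation}
  \label{eq:gh}
  h=\mathbf 1_{[\xi,1]},\quad g=\bigl(P_r-P_r(\xi)\bigr)h.
\end{equation}
To the right of $\xi$ the derivative $P_r'$ is positive. Hence $g\geq0$
and $c_0[g]>0$.

\begin{lemma}
  \label{lem:sign}
  $c_k[g]c_k[h]\leq0$ for all $k>l$.
\end{lemma}

\begin{proof}
  For every $k\geq0$, integration by parts and \eqref{eq:ode} give
  \[
    \lambda_k\int_\xi^1gP_k\dm\mu=\int_\xi^1(1-t^2)P_r'P_k'\dm\mu
    =\lambda_r\int_\xi^1P_rP_k\dm\mu .
  \]
  There are no boundary terms, since $(1-t^2)\omega$ vanishes at $1$ and
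  $g(\xi)=P_r'(\xi)=0$. On $[\xi,1]$ we have $P_r=g-\kappa h$ with
  $\kappa=-P_r(\xi)$, so
  \begin{equation}
    \label{eq:mult}
    \kappa\,c_k[h]=(1-\lambda_k/\lambda_r)\,c_k[g].
  \end{equation}
  The case $k=0$ shows that $\kappa>0$, and for $k\geq r$ the factor
  $1-\lambda_k/\lambda_r$ is nonpositive.
\end{proof}

The use of a multiplier as in \eqref{eq:mult} to produce the required
signs is a known device; see Cohn and Elkies \cite[Section 6]{ce} for
Euclidean space, and \cite[Theorem 4.8]{salmon}.

\section{Main Theorem}
\label{sec:main}

\begin{theorem}[Lyubich]
  \label{thm:main}
  If a projective cubature formula of index $p$ on $S^{\delta m-1}$ has
  $n$ nodes, then
  \begin{equation}
    \label{eq:main}
    n\geq\frac1{\mu([\xi,1])}=
    \frac{\Gamma(\alpha+2)\Gamma(\beta+1)}
    {\Gamma(\alpha+\beta+2)\,F(-\beta,\alpha+1,\alpha+2,\varepsilon)}
    \left(\frac1\varepsilon\right)^{\alpha+1}.
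  \end{equation}
  Here $\alpha+1=\delta(m-1)/2$, $\beta+1=\delta/2$, $\xi$ is the largest
  root of $P_{p/2}^{(\alpha+1,\beta+1)}$, $\varepsilon=(1-\xi)/2$, and
  $F$ is the Gauss hypergeometric function.
\end{theorem}

\begin{proof}
  With $g$ and $h$ from \eqref{eq:gh}, all terms of the sum
  \[
    \langle Tg,Th\rangle=
    \sum_{i,j}\rho_i\rho_j\int g(x_iu)h(x_ju)\dm\sigma(u)
  \]
  are nonnegative. For $i=j$ the integral equals $c_0[g]$, by Lemma
  \ref{lem:sphere}(a) and $gh=g$. Together with Corollary
  \ref{cor:parseval} and Lemma \ref{lem:sign}, this gives
  \[
    c_0[g]\sum_{i=1}^n\rho_i^2\ \leq\ \langle Tg,Th\rangle\ \leq\
    c_0[g]c_0[h].
  \]
  Since $\sum\rho_i=1$, we conclude that
  $1/n\leq\sum\rho_i^2\leq c_0[h]=\mu([\xi,1])$.

  To evaluate this measure, put $t=1-2s$. Then
  \[
    \mu([\xi,1])=
    \frac{\Gamma(\alpha+\beta+2)}{\Gamma(\alpha+1)\Gamma(\beta+1)}
    \int_0^\varepsilon s^\alpha(1-s)^\beta\dm s .
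  \]
  Termwise integration of the binomial series for $(1-s)^\beta$ shows
  that the integral equals
  $\varepsilon^{\alpha+1}F(-\beta,\alpha+1,\alpha+2,\varepsilon)/(\alpha+1)$.
\end{proof}

\begin{remark}
  The number $\langle Tg,Th\rangle$ is the double sum
  $\sum\rho_i\rho_j(g*h)(x_ix_j)$ estimated in \cite{lyubich}. There the
  summands are expanded one at a time, as values of a function of
  $x_ix_j$. This is the step that calls for the addition formula and
  pointwise convergence, and \eqref{eq:parseval} bypasses it.
\end{remark}

\begin{remark}
  \label{rem:es}
  The bound of \cite[Theorem 1.2]{es}, stated for equal weights, is
  $n\geq(1-\lambda/\Lambda)/s$. Here $s$ and $\lambda$ are the normalized
  measure and the first Dirichlet eigenvalue of a ball, and the design
  is exact on the Laplace eigenfunctions with eigenvalues below
  $\Lambda$. On $\R P^1$, a circle of length $\pi$, we have
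  $\lambda=s^{-2}$ and $\Lambda=4r^2$, so the best choice of $s$ gives
  $n\geq4r/(3\sqrt3)\approx0.77\,r$. In the same case $\xi=\cos(\pi/r)$,
  and \eqref{eq:main} gives $n\geq r$.
\end{remark}

\section{The case of arbitrary subspaces}
\label{sec:subspaces}

In Lemma \ref{lem:sphere} the field served only to supply the real
subspace $E=x\K$. So we may take any integers $1\leq\delta<N$ and any
$\delta$-dimensional subspaces $E_1,\dots,E_n$ of $\R^N$, although the
relative position of two of them is in general not described by a single
angle. Let $\pi_i$ be the orthogonal projection onto $E_i$. In the
terminology of Bachoc and Ehler \cite{be}, the subspaces $E_i$ with
weights $\rho_i>0$ form a \emph{tight $l$-fusion frame} if
\begin{equation}
  \label{eq:frame}
  \sum_{i=1}^n\rho_i|\pi_iu|^{2l}=\mathrm{const},\quad u\in S^{N-1}.
\end{equation}

\begin{prop}
  \label{prop:frame}
  Every such frame satisfies \eqref{eq:main}, with $p=2l$ and with
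  $\alpha$, $\beta$ given by \eqref{eq:weight}.
\end{prop}

\begin{proof}
  Normalize the weights by $\sum\rho_i=1$ and replace $x_iu$ everywhere
  by $2|\pi_iu|^2-1$. Only \eqref{eq:vanish} needs a new proof. Let
  $f(t)=(1+t)^l$ and $1\leq k\leq l$. By \eqref{eq:frame}, $Tf$ is a
  multiple of $TP_0$, so
  \[
    0=\langle Tf,TP_k\rangle=c_k[f]\,\|TP_k\|^2.
  \]
  But $c_k[f]\neq0$, as is also noted in \cite[Section 5.2]{be}. Indeed,
  by Rodrigues' formula \cite[(4.3.1)]{szego}, $\omega P_k$ is a nonzero
  multiple of the $k$-th derivative of $(1-t^2)^k\omega$. After $k$
  integrations by parts, $c_k[f]$ becomes a nonzero multiple of
  $\int(1+t)^{l-k}(1-t^2)^k\dm\mu>0$.
\end{proof}

\begin{remark}
  A linear isometric embedding $l_{2;\K}^m\to l_{p;\K}^n$ is given by
  vectors $y_1,\dots,y_n\in\K^m$ with $\sum|(y_i,u)|^p=|u|^p$. After the
  zero vectors are discarded, this is \eqref{eq:frame} with $E_i=y_i\K$
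  and $\rho_i=|y_i|^p$. Thus the bound \eqref{eq:main} for such
  embeddings, obtained in \cite{lyubich} through their equivalence with
  cubature formulas, also follows directly from Proposition
  \ref{prop:frame}.
\end{remark}

\end{document}
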